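\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=0.86in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{asmp}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\ep}{\hfill\ensuremath{\Box}}

\title[Infinite Brownian particle systems]{A short proof of existence and uniqueness for infinite Brownian particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shkolnikov's existence and uniqueness theorem for quasi-stationary infinite Brownian particle systems under a skew-symmetry condition. The system is built one particle at a time from Burke's Theorem for a one-dimensional diffusion. Uniqueness follows from It\^o's formula and Bessel's inequality: the errors made by cutting the system at different particles are bounded and orthogonal in $L^2$, so they tend to zero weakly. The argument needs no moment condition and gives uniqueness among all weak solutions with the prescribed one-dimensional distributions, without assuming them to be Markovian.
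\end{abstract}

\maketitle

\section{Introduction}

Chains of Brownian particles with one-sided interactions describe queues in tandem and directed polymers (see \cite{OY}), the edge of multilevel Dyson Brownian motions (see \cite{GS}), and models with Kardar--Parisi--Zhang fluctuations (see \cite{FSW}, \cite{LNS}). For finitely many particles, O'Connell and Ortmann \cite{OO} showed that a skew-symmetry condition leads to invariant measures of product form for the spacings. Shkolnikov \cite{Sh} constructed and characterized the corresponding infinite systems, for potentials that need be neither smooth nor concave. (For infinite systems with hard collisions, see \cite{FSW}, \cite{BBR}.) Our purpose is to give a simpler proof of the main theorem of \cite{Sh}.

\medskip

Write $X_k$, $k\in\nn$ for the positions of the particles and $Y_k:=X_k-X_{k+1}$ for their spacings. The dynamics is given by the stochastic differential equations (SDEs)
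\begin{equation}\label{sde}
\dd X_k(t)=\dd B_k(t)+\mu_k\,\dd t+\sum_{l\ge k} r_{lk}\,U'(Y_l(t))\,\dd t,\quad k\in\nn.
\end{equation}
The $\mu_k$ and $r_{lk}$ are real numbers, and $r_{lk}=0$ unless $k\le l<k+d$, where $d\in\nn$ is fixed. The potential $U:I\to\rr$ is differentiable and $U'$ is locally bounded on $I$. We allow $I=\rr$, as well as $I=(0,\infty)$ with $U(0+)=-\infty$. A weak solution consists of continuous adapted processes $X_k$, $B_k$ on a filtered probability space such that the spacings take values in $I$, \eqref{sde} holds, and each $(B_1,\ldots,B_K)$ is a Brownian motion in the given filtration with covariance matrix $A^{(K)}=(a_{kl})_{k,l=1}^K$. All Brownian motions start at zero and have no drift.

\medskip

The first hypothesis is the skew-symmetry condition.

\begin{asmp}\label{skew_asmp}
The matrices $A^{(K)}$, $K\in\nn$ are non-degenerate. For every $l\in\nn$ one has $r_{ll}=1$, $a_{ll}-2a_{l(l+1)}+a_{(l+1)(l+1)}=1$, and
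\begin{equation}\label{skew}
a_{kl}-a_{k(l+1)}=\frac{r_{lk}}{2},\quad 1\le k\le l.
\end{equation}
\end{asmp}

\begin{rmk}
In words, $B_l-B_{l+1}$ is a standard Brownian motion whose covariation with $B_k$ is $r_{lk}\,t/2$ for $k\le l$. This is equivalent to \cite[Assumption 1.1]{Sh}, which lists the case $k=1$ of \eqref{skew} and the successive differences of \eqref{skew} in $k$.
\end{rmk}

The second hypothesis describes the distributions of the spacings.

\begin{asmp}\label{pot_asmp}
The real numbers $c$ and $\nu_l$, $l\in\nn$ satisfy
\begin{equation}\label{balance}
\mu_k+\sum_{l\ge k} r_{lk}\,\nu_l=c,\quad k\in\nn.
\end{equation}
Each function $\exp(2U(z)-2\nu_l z)$ can be normalized to a probability density $\rho_l$ on $I$, and the functions $V_l:=U'-\nu_l=\rho_l'/(2\rho_l)$ obey
\begin{equation}\label{fisher}
M:=\sup_{l\in\nn}\,\Big(\int_I V_l(z)^2\,\rho_l(z)\,\dd z\Big)^{1/2}<\infty.
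\end{equation}
\end{asmp}

Since $\rho_l'=2V_l\rho_l$ is integrable, $\rho_l$ has limits at both ends of $I$. They vanish, by the integrability of $\rho_l$ or by $U(0+)=-\infty$. Hence,
\begin{equation}\label{centered}
\int_I V_l(z)\,\rho_l(z)\,\dd z=0,\quad l\in\nn.
\end{equation}
By \eqref{balance}, the system \eqref{sde} can be written in terms of these centered functions as
\begin{equation}\label{sde_c}
\dd X_k(t)=\dd B_k(t)+c\,\dd t+\sum_{l\ge k} r_{lk}\,V_l(Y_l(t))\,\dd t,\quad k\in\nn.
\end{equation}

\begin{rmk}\label{comparison}
Assumption \ref{pot_asmp} covers the setting of \cite{Sh}. There the sequence $(\mu_k)$ is eventually constant, and $(\nu_l)$ is the finitely supported solution of the triangular system
\begin{equation}\label{nu}
\sum_{l\ge k}\big(r_{lk}-r_{l(k+1)}\big)\,\nu_l=\mu_{k+1}-\mu_k,\quad k\in\nn,
\end{equation}
which is a restatement of \eqref{balance}. Only finitely many distinct densities $\rho_l$ then occur, so \eqref{fisher} follows from the finiteness of their Fisher informations in \cite[Assumption 1.4]{Sh}. We do not need the second moments assumed there.

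Two misprints in \cite{Sh} should be noted. First, the right-hand side of \eqref{nu} appears in \cite[(1.4)]{Sh} with the opposite sign, which matters only if the $\mu_k$ are not all equal. Our sign is forced: if each $Y_l(t)$ has density $\rho_l$ and a finite mean for all $t$, then $\ev[U'(Y_l(t))]=\nu_l$ by \eqref{centered}, and taking expectations in the equation for $Y_k$ gives \eqref{nu}. Second, $U$ is introduced in \cite{Sh} on $[0,\infty)$, but the assumptions and proofs use it on all of $\rr$. This is our case $I=\rr$. The case $I=(0,\infty)$ accommodates the logarithmic potential of \cite[Section 4]{Sh}.
\end{rmk}

The following theorem contains \cite[Theorem 1.6]{Sh}, where uniqueness is asserted among Markovian solutions.

\begin{theorem}\label{thm1}
Under Assumptions \ref{skew_asmp} and \ref{pot_asmp}, the system \eqref{sde} has a weak solution such that
\begin{equation}\label{marg}
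\big(X_1(t),Y_1(t),Y_2(t),\ldots\big)\;\sim\;\mathcal{N}(ct,a_{11}t)\otimes\bigotimes_{l=1}^\infty\rho_l(z)\,\dd z,\quad t\ge0,
\end{equation}
where $\mathcal N(ct,a_{11}t)$ is the normal law with mean $ct$ and variance $a_{11}t$. All weak solutions satisfying \eqref{marg} have the same law, and they are Markov processes.
\end{theorem}

The averaging principle of \cite[Theorem 1.8]{Sh} comes out of the same argument.

\begin{theorem}\label{thm2}
Let $X$ be as in Theorem \ref{thm1} and $K\in\nn$. In its own filtration, $(X_1,\ldots,X_K)$ solves
\begin{equation}\label{sde_fin}
\dd X_k(t)=\dd W^K_k(t)+c\,\dd t+\sum_{l=k}^{K-1} r_{lk}\,V_l(Y_l(t))\,\dd t,\quad 1\le k\le K,
\end{equation}
with a Brownian motion $W^K$ of covariance matrix $A^{(K)}$. The weak solution of \eqref{sde_fin} with this initial distribution is unique in law.
\end{theorem}

Note that \eqref{sde_fin} arises from the first $K$ equations of \eqref{sde} on replacing $U'(Y_l)$ by its mean $\nu_l$ for $l\ge K$.

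\medskip

The proof in \cite{Sh} finds the one-dimensional distributions of \eqref{sde_fin} from the forward equation when $U'$ is bounded, and removes the boundedness by entropy estimates. It then identifies the drift of a time-reversed multidimensional process by the entropy method of F\"ollmer and Wakolbinger (see \cite{FW}), once for existence and once more for uniqueness. None of these steps is needed here. Beyond standard stochastic calculus we use two classical facts, stated below as (F1) and (F2). They concern one-dimensional diffusions and the backward equation with smooth bounded coefficients.

\medskip

Our existence proof keeps the projective limit of \cite{Sh}, but gets the consistency from Burke's Theorem \cite{Bu}. The derivation of that theorem from reversibility goes back to Reich \cite{Re}. Brownian versions were developed by Harrison and Williams \cite{HW} and by O'Connell and Yor \cite{OY}, and they are iterated along a chain in \cite{OY} and \cite[Section 3.2]{FSW}. Proposition \ref{burke} is this known argument, adapted to the covariances \eqref{skew}.

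For uniqueness we test a solution against smooth finite-dimensional backward equations. This scheme and its gradient estimate are the approximative Holmgren method of Bogachev, Da Prato, R\"ockner and Shaposhnikov \cite[Section 2]{BDRS}; see also Liskevich and R\"ockner \cite{LR}. Condition (B) of \cite{BDRS} asks that the first $K$ drift coefficients be approximable by functions of the first $K$ coordinates, with an $L^2$ error tending to zero. This fails already for the examples in Section \ref{sec_examples}, because the term $V_K(Y_K)$ never becomes small. The observation we add is that the errors need not be small, since \eqref{marg} makes them orthogonal.

\medskip

Section \ref{sec_ex} constructs the solution. Section \ref{sec_uniq} establishes uniqueness and the Markov property, and completes the proofs of both theorems. Section \ref{sec_examples} revisits the two examples of \cite{Sh}. Assumptions \ref{skew_asmp} and \ref{pot_asmp} are in force throughout.

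\section{Existence}\label{sec_ex}

The construction rests on the following form of Burke's Theorem. It says that the interaction with the last spacing can be absorbed into the driving noise.

\begin{proposition}\label{burke}
Let $K\in\nn$, let $W^{K+1}$ be a Brownian motion with covariance matrix $A^{(K+1)}$, and let $\xi_K$ be an independent random variable with density $\rho_K$. Then the one-dimensional equation
\begin{equation}\label{gap}
Y_K(t)=\xi_K+\int_0^t V_K(Y_K(s))\,\dd s+W^{K+1}_K(t)-W^{K+1}_{K+1}(t),\quad t\ge0
\end{equation}
has a unique strong solution, and
\begin{equation}\label{output}
W^K_k(t):=W^{K+1}_k(t)+r_{Kk}\int_0^t V_K(Y_K(s))\,\dd s,\quad 1\le k\le K
\end{equation}
defines a Brownian motion $W^K$ with covariance matrix $A^{(K)}$ (in its own filtration). For each $t\ge0$, the random variable $Y_K(t)$ has density $\rho_K$ and is independent of $(W^K(s):\,s\le t)$.
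\end{proposition}

We first deduce the existence statement of Theorem \ref{thm1}. Given $N\in\nn$, take independent $W^N$, $\xi_1,\ldots,\xi_{N-1}$ with the laws above, and apply the proposition for $K=N-1,\ldots,1$ in turn. At each stage $W^K$ is a function of $(W^N,\xi_K,\ldots,\xi_{N-1})$, so it is a Brownian motion independent of $(\xi_1,\ldots,\xi_{K-1})$. This justifies the next stage. It also shows that the laws of $(W^1,Y_1,W^2,\ldots,Y_{N-1},W^N)$ are consistent in $N$. By the Kolmogorov Extension Theorem, all $W^K$, $Y_K$ and $\xi_K=Y_K(0)$ can be realized on one probability space. Set
\[
X_k(t):=ct+W^k_k(t)-\sum_{l<k}\xi_l,\quad k\in\nn.
\]
Then $X_k-X_{k+1}=Y_k$ by \eqref{gap}, \eqref{output} and $r_{kk}=1$. Summing \eqref{output} over the levels $k,\ldots,K-1$ gives \eqref{sde_fin} for every $K$.

\medskip

Let $\ff^K(t)$, $t\ge0$ be the filtration generated by $(X_1,\ldots,X_K)$. Up to null sets,
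\begin{equation}\label{filt}
\ff^K(t)=\sigma\big(\xi_1,\ldots,\xi_{K-1},\,W^K(s):\,s\le t\big).
\end{equation}
Indeed, ``$\subset$'' holds because the solutions of \eqref{gap} are strong, and ``$\supset$'' follows from \eqref{sde_fin}. Thus, $W^K$ is an $\ff^K$-Brownian motion. By \eqref{output}, the process $B_k:=W^K_k$ is the same for all $K\ge k+d$, and for such $K$ the $k$-th equations of \eqref{sde_fin} and \eqref{sde_c} coincide. For fixed $m$, the increments of $(B_1,\ldots,B_m)$ after time $t$ are independent of $\ff^K(t)$ for all $K\ge m+d$. These $\sigma$-algebras increase with $K$, so the increments are independent of $\bigvee_K\ff^K(t)$. Hence, $X$ is a weak solution of \eqref{sde} in its natural filtration.

\medskip

Finally, the pair $(Y_K,W^K)$ is a function of $(W^{K+1},\xi_K)$, so it is independent of $(\xi_1,\ldots,\xi_{K-1})$. Together with \eqref{filt} and the last assertion of Proposition \ref{burke}, this shows that $Y_K(t)$ has density $\rho_K$ and is independent of $\ff^K(t)$. In particular, it is independent of $(X_1(t),Y_1(t),\ldots,Y_{K-1}(t))$. Since $X_1(t)=ct+W^1_1(t)$, we obtain \eqref{marg}.

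\medskip

It remains to prove the proposition. We rely on the following fact.

\medskip

\noindent\textbf{(F1)} \textit{Let $\rho$ be a positive differentiable probability density on $I$ such that $V=\rho'/(2\rho)$ is locally bounded and $1/\rho$ is non-integrable near each end of $I$. Let $w$ be a standard Brownian motion and $\xi$ an independent random variable with density $\rho$. Then $\dd Y=V(Y)\,\dd t+\dd w$, $Y(0)=\xi$ has a pathwise unique strong solution, which stays in $I$. For every $t\ge0$, the processes $(Y(s):\,s\le t)$ and $(Y(t-s):\,s\le t)$ have the same law.}

\medskip

Here strong existence and pathwise uniqueness up to the exit from any compact subinterval are Zvonkin's theorem \cite{Zv} for bounded measurable drifts. The solution stays in $I$ because its scale function $\int\dd z/\rho(z)$ maps $I$ onto $\rr$ (see \cite[Proposition 5.5.22]{KS}). The last assertion is the symmetry of a one-dimensional diffusion with respect to its speed measure, which is $2\rho(z)\,\dd z$ (see \cite[Section 4.11]{IM}).

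\medskip

\noindent\textbf{Proof of Proposition \ref{burke}. Step 1.} We drop the subscript $K$ from $Y_K$, $V_K$, $\rho_K$, $\xi_K$ and check that (F1) applies to \eqref{gap}. The process $w:=W^{K+1}_K-W^{K+1}_{K+1}$ is a standard Brownian motion. Near an infinite end of $I$, the function $1/\rho$ is non-integrable because $\rho+1/\rho\ge2$. If $I=(0,\infty)$, it is also non-integrable near $0$, because $\rho(0+)=0$ and
\[
\log\frac{\rho(1)}{\rho(z)}=\int_z^1 2V\le\int_z^1\Big(V^2\rho+\frac1\rho\Big)\le M^2+\int_z^1\frac1\rho,\quad 0<z<1.
\]

\smallskip

\noindent\textbf{Step 2.} Fix $t\ge0$ and consider all processes on $[0,t]$. We compare
\[
w(s)=Y(s)-Y(0)-\int_0^s V(Y(q))\,\dd q\qquad\text{with}\qquad
\widetilde w(s):=Y(s)-Y(0)+\int_0^s V(Y(q))\,\dd q.
\]
Substituting $Y(t-\cdot)$ for $Y$ turns the pair $(\xi,w)$ into $\big(Y(t),\,\widetilde w(t-\cdot)-\widetilde w(t)\big)$. By (F1), these two pairs have the same law. The map $\omega\mapsto\omega(t-\cdot)-\omega(t)$ is an involution on paths starting at zero and preserves the Wiener measure. Therefore,
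\begin{equation}\label{same}
(Y(t),\widetilde w)\ \text{ has the same law as }\ (\xi,w).
\end{equation}

Next, put $W^\perp_k:=W^{K+1}_k-\frac12 r_{Kk}\,w$ for $1\le k\le K$. By \eqref{skew}, the jointly Gaussian processes $W^\perp$ and $w$ are uncorrelated. So $W^\perp$ is independent of $(\xi,w)$, and hence of $(Y(t),\widetilde w)$. Since $\widetilde w-w=2\int_0^\cdot V(Y(q))\,\dd q$, we have
\[
W^{K+1}_k=W^\perp_k+\tfrac12\,r_{Kk}\,w,\qquad W^K_k=W^\perp_k+\tfrac12\,r_{Kk}\,\widetilde w,\qquad 1\le k\le K.
\]
Now \eqref{same} shows that $(Y(t),W^K)$ has the same law as $\big(\xi,(W^{K+1}_1,\ldots,W^{K+1}_K)\big)$ on $[0,t]$. As $t$ was arbitrary, all assertions follow. \ep

\section{Uniqueness}\label{sec_uniq}

Call $f:\rr^\nn\to[-1,1]$ a \textit{test function} if it is a smooth function of finitely many coordinates with bounded derivatives of all orders. The remaining claims of Theorem \ref{thm1} reduce to the next statement.

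\begin{proposition}\label{dual}
For any $0\le s<t$ and any test function $f$, there are bounded measurable functions $h_n:\rr^\nn\to\rr$, $n\in\nn$ with the following property. If $X$ is any weak solution of \eqref{sde} satisfying \eqref{marg}, with filtration $\ff(q)$, $q\ge0$, and $G$ is bounded and $\ff(s)$-measurable, then
\begin{equation}\label{limit}
\ev\big[G\,f(X(t))\big]=\lim_{n\to\infty}\ev\big[G\,h_n(X(s))\big].
\end{equation}
\end{proposition}

To deduce uniqueness, let $t_1<\cdots<t_j<t$, and take $s=t_j$ and a bounded measurable function $G$ of $(X(t_1),\ldots,X(t_j))$. Then \eqref{limit} shows that the law of $(X(t_1),\ldots,X(t_j))$ determines that of $(X(t_1),\ldots,X(t_j),X(t))$. By induction, starting from \eqref{marg}, all finite-dimensional distributions of $X$ are determined.

For the Markov property, apply \eqref{limit} to $G-\ev[G\,|\,X(s)]$, for which the right-hand side vanishes. This gives $\ev[f(X(t))\,|\,\ff(s)]=\ev[f(X(t))\,|\,X(s)]$ for test functions, and then for all bounded measurable $f$ by the Monotone Class Theorem. Theorem \ref{thm1} follows.

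\medskip

The first claim of Theorem \ref{thm2} concerns only the law of $X$, and we verified it for the solution built in Section \ref{sec_ex}. For the second claim, recall that for an SDE with a constant non-degenerate diffusion matrix, Girsanov's Theorem gives uniqueness in law among solutions whose drift is almost surely locally square integrable in time (see \cite[Proposition 5.3.10]{KS}). Every solution of \eqref{sde_fin} has this property, since its paths are continuous and $U'$ is locally bounded on $I$.

\medskip

We turn to Proposition \ref{dual}, for which we recall a second classical fact (see \cite[Section 3.2]{SV}).

\medskip

\noindent\textbf{(F2)} \textit{Let $b:\rr^K\to\rr^K$ and $f:\rr^K\to[-1,1]$ be smooth and bounded, with bounded derivatives of all orders. Then there is a function $u\in C^{1,2}([0,t]\times\rr^K)$ with $|u|\le1$ and bounded spatial gradient such that}
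\[
\partial_q u+\frac12\sum_{k,l=1}^K a_{kl}\,\partial_{x_k}\partial_{x_l}u+b\cdot\nabla u=0,\qquad u(t,\cdot)=f.
\]

\smallskip

\noindent\textbf{Proof of Proposition \ref{dual}. Step 1.} We cut the system at the $K$-th particle, where $K$ is so large that $f$ depends only on $x_1,\ldots,x_K$. Write $\|\cdot\|_p$ for the norm of $L^p([s,t]\times\Omega,\,\dd q\otimes\pp)$, $\sigma_K$ for the positive square root of $A^{(K)}$, and $b_K$ for the drift vector of \eqref{sde_fin}. Replace $V_1,\ldots,V_{K-1}$ in $b_K$ by smooth compactly supported functions close to them in $L^2(\rho_1),\ldots,L^2(\rho_{K-1})$. This yields a drift $\widetilde b_K$ as in (F2) with
\begin{equation}\label{approx}
\big\|\sigma_K^{-1}(b_K-\widetilde b_K)(X)\big\|_2\le\frac1K.
\end{equation}
By \eqref{marg}, the same $\widetilde b_K$ works for every solution $X$ under consideration. Let $u_K$ be given by (F2) with $b=\widetilde b_K$. It does not depend on the solution either.

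From now on, $u_K$ and its derivatives are evaluated at $(q,X_1(q),\ldots,X_K(q))$ unless other arguments are shown. It\^o's formula and \eqref{sde_c} give
\begin{equation}\label{ito}
\dd u_K=\sum_{k=1}^K\partial_{x_k}u_K\,\dd B_k(q)+(\varepsilon_K+\eta_K)\,\dd q,
\end{equation}
where the errors due to smoothing and to cutting are, respectively,
\[
\varepsilon_K:=(b_K-\widetilde b_K)(X(q))\cdot\nabla u_K,\qquad
\eta_K:=\sum_{l=K}^{K+d-1}V_l(Y_l(q))\sum_{k=1}^K r_{lk}\,\partial_{x_k}u_K.
\]
The stochastic integral in \eqref{ito} has quadratic variation $\int g_K^2\,\dd q$ with $g_K:=|\sigma_K\nabla u_K|$. For each $K$, the process $g_K$ is bounded.

\medskip

\noindent\textbf{Step 2.} We bound the two errors. For $l\ge K$ and $v\in\rr^K$, Assumption \ref{skew_asmp} and the Cauchy--Schwarz inequality yield
\[
\Big|\sum_{k=1}^K r_{lk}\,v_k\Big|=2\,\Big|\mathrm{Cov}\Big(\sum_{k=1}^K v_kB_k(1),\;B_l(1)-B_{l+1}(1)\Big)\Big|\le2\,|\sigma_K v|.
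\]
Moreover, \eqref{marg} implies that
\begin{equation}\label{indep}
Y_l(q)\ \text{ is independent of }\ (X_1(q),\ldots,X_K(q))\ \text{ for }\ l\ge K.
\end{equation}
Combining these two facts with \eqref{fisher}, and using \eqref{approx} for $\varepsilon_K$, we get
\begin{equation}\label{errors}
\|\eta_K\|_2\le 2dM\,\|g_K\|_2,\qquad \|\varepsilon_K\|_1\le\frac1K\,\|g_K\|_2.
\end{equation}
Now apply It\^o's formula to $u_K^2$ on $[s,t]$ and take expectations. Since $|u_K|\le1$,
\[
\|g_K\|_2^2\le1+2\,\|\varepsilon_K\|_1+2\,\|\eta_K\|_1\le 1+\big(2+4dM\sqrt{t-s}\,\big)\,\|g_K\|_2.
\]
As $\|g_K\|_2$ is finite, this bounds it uniformly in $K$. By \eqref{errors}, $\|\varepsilon_K\|_1\to0$ and $\sup_K\|\eta_K\|_2<\infty$.

\medskip

\noindent\textbf{Step 3.} It follows from \eqref{indep} and \eqref{centered} that $\ev[\eta_K(q)\,|\,X_1(q),\ldots,X_K(q)]=0$. On the other hand, $\eta_J(q)$ is a function of $X_1(q),\ldots,X_{J+d}(q)$. So $\eta_J$ and $\eta_K$ are orthogonal in $L^2([s,t]\times\Omega)$ whenever $K\ge J+d$.

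Let $K_n:=m+nd$, where $f$ depends only on $x_1,\ldots,x_m$. The sequence $\eta_{K_n}$, $n\in\nn$ is bounded and orthogonal, so it converges weakly to zero by Bessel's inequality. Integrating \eqref{ito} over $[s,t]$, multiplying by $G$ and taking expectations, we find
\[
\ev\big[G\,f(X(t))\big]-\ev\big[G\,u_{K_n}(s,X_1(s),\ldots,X_{K_n}(s))\big]
=\ev\int_s^t G\,(\varepsilon_{K_n}+\eta_{K_n})\,\dd q\;\longrightarrow\;0.
\]
This is \eqref{limit} with $h_n(x):=u_{K_n}(s,x_1,\ldots,x_{K_n})$. \ep

\section{Examples}\label{sec_examples}

Both examples of \cite[Section 4]{Sh} can be written with $d=1$, $r_{kk}=1$, $a_{kl}=\frac12\mathbf{1}_{k=l}$ and $\mu_k=0$. Then Assumption \ref{skew_asmp} holds, and \eqref{balance} says that $\nu_l=c$ for all $l$. Each admissible speed $c$ thus gives a quasi-stationary solution, that is, one whose spacings have the same joint law at all times.

\begin{example}[$\beta$ analogues of Brownian TASEP]
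Let $\beta>4$, $I=(0,\infty)$ and $U(z)=\big(\frac\beta4-\frac12\big)\log z$, which corresponds to the system of \cite{GS}. For $c>0$, the spacings have the Gamma density proportional to $z^{\beta/2-1}e^{-2cz}$. Condition \eqref{fisher} holds because $z^{\beta/2-3}$ is integrable at $0$. Hence, Theorems \ref{thm1} and \ref{thm2} apply for every $c>0$, and the particles never collide.
\end{example}

\begin{example}[O'Connell--Yor polymer]
Let $I=\rr$ and $U(z)=-\frac12e^{-z}$, which gives an infinite series of the generalized Brownian queues of \cite{OY}. For $c>0$, the spacings have density $\Gamma(2c)^{-1}\exp(-2cz-e^{-z})$. Under this density $e^{-z}$ is a Gamma variable with mean and variance $2c$, so \eqref{fisher} holds with $M^2=c/2$. Both theorems again apply for every $c>0$.
\end{example}

\end{document}
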